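\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\field}{\boldsymbol{k}}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Lie}{\mathcal L}
\newcommand{\cB}{\mathbf{IBialg}}
\newcommand{\bp}{{\boxplus}}
\newcommand{\bmi}{{\boxminus}}
\newcommand{\1}{_{(1)}}
\newcommand{\2}{_{(2)}}
\newcommand{\3}{_{(3)}}
\newcommand{\4}{_{(4)}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Nalt}{\mathrm{N}_{\mathrm{alt}}}
\DeclareMathOperator{\Prim}{Prim}

\begin{document}

\title[Relative modules as induced modules]
{Relative modules for formal Moufang loops as induced modules}
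\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Madariaga and P\'erez-Izquierdo showed that the relative modules of a formal Moufang loop,
the relative modules of its Malcev algebra $\m$ and the modules of a Lie algebra $\Lie(\m)_+$
form equivalent categories. We give a short proof. The bialgebra that integrates a module $V$
is the module induced from the symmetric algebra of $V$, and its product comes from
Frobenius reciprocity.
\end{abstract}

\maketitle

\section{Introduction}

\emph{All vector spaces are over a field $\field$ of characteristic zero and may have any dimension.}

\medskip

A formal group and its Lie algebra have the same linear representations. For a loop, the role
of a representation is played by a split extension that is an abelian group over the loop
\cite{Beck,Smith}. Madariaga and P\'erez-Izquierdo \cite{MaP} called such an extension of a
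Moufang loop a \emph{relative module} when the elements of the given loop remain Moufang elements
in it. The extension itself need not be Moufang. They also defined relative modules for a Malcev
algebra $\m$; these are the modules of a Lie algebra $\Lie(\m)_+$. Their main result
\cite[Theorem 5.11]{MaP} is that a formal Moufang loop and its Malcev algebra have equivalent
categories of relative modules.

The proof in \cite{MaP}, which is the only one we know of, has three stages. First, the modules of
an arbitrary formal loop are classified by means of a Hopf algebra of multiplication operators,
and a formula for their product is obtained. Next, these operators are lifted to the enveloping
algebra of a Lie algebra $\Lie(\m)\supseteq\Lie(\m)_+$ by an induction on Poincar\'e--Birkhoff--Witt
monomials. Lastly, the Moufang property is verified by expanding associators with the product formula.

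Our proof needs none of these stages. To an $\Lie(\m)_+$-module $V$, with symmetric algebra
$\field[V]$, we attach the induced module
\[
I(V)=U(\Lie(\m))\otimes_{U(\Lie(\m)_+)}\field[V].
\]
In infinitesimal form, the Moufang identities say that the product is a homomorphism of
$\Lie(\m)$-modules $I(V)^\zeta\otimes I(V)^\eta\to I(V)$, where the factors are twisted by two
automorphisms of $\Lie(\m)$. The key observation is that this tensor product is again induced,
from $\field[V]\otimes\field[V]$. Hence the product of $\field[V]$ extends to $I(V)$ in exactly one
such way, and the Moufang identities hold by construction.

The algebra $\Lie(\m)$, its automorphisms $\zeta,\eta$ and the description of the product as a
homomorphism of twisted modules are due to P\'erez-Izquierdo and Shestakov \cite{PS}. They built
the enveloping algebra $U(\m)$, which is our case $V=0$, by defining such a product recursively.
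Another construction of $U(\m)$, based on triality, is given in \cite{BMP}. What we add is the use
of the Lie algebra analogue of Mackey's tensor product theorem \cite{Mackey}, which replaces the
recursion and works for every $V$. Besides the Poincar\'e--Birkhoff--Witt (PBW) theorem for Lie
algebras, we assume only the general facts stated in Section \ref{sub:bialg}. The two auxiliary
statements that we share with \cite{MaP}, Lemma \ref{lem:Moufang} and Proposition \ref{prop:g},
are proved in full.

Section \ref{sec:loops} contains the definitions on the side of loops, and Section \ref{sec:Malcev}
those on the side of Malcev algebras. In Section \ref{sec:integration} we construct $I(V)$ and prove
the equivalence (Theorem \ref{thm:main}). Section \ref{sec:formula} is a complement, not needed for
that proof, in which the product formula of \cite{MaP} is recovered.

\section{Modules for formal Moufang loops}\label{sec:loops}

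\subsection{Irreducible bialgebras}\label{sub:bialg}
Except for Lie and Malcev algebras, algebras and their homomorphisms are unital. Associativity is
not assumed. Coalgebras are coassociative and cocommutative, and we write
$\Delta(u)=\sum u\1\otimes u\2$. The symmetric algebra $\field[V]$ is a bialgebra whose space of
primitive elements is $\Prim\field[V]=V$. A bialgebra is \emph{irreducible} if $\field1$ is its only
simple subcoalgebra or, equivalently \cite[Theorem 3.2]{SU}, if it is isomorphic as a coalgebra to
some $\field[V]$.

A \emph{formal loop} on a vector space $V$ amounts to a bialgebra product with unit $1$ on the
coalgebra $\field[V]$. In this way the category of formal loops is equivalent to the category $\cB$
of irreducible bialgebras \cite[Proposition 2.6]{MoP}, and we always work in $\cB$. We use two
standard facts about an object $A$ of $\cB$.
\begin{enumerate}
\item[(P1)] $A$ is spanned by the powers $a^n=((aa)\cdots)a$ with $a\in\Prim A$ and $n\geq0$
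\cite[Section 4.1]{MoP}.
\item[(P2)] A coalgebra morphism defined on $A$ is injective if it is injective on $\Prim A$
\cite[Lemma 11.0.1]{Sweedler}.
\end{enumerate}

\begin{lem}\label{lem:prim}
Let $f\colon A\to A'$ be an algebra homomorphism between irreducible bialgebras that restricts to
a map $\Prim A\to\Prim A'$. Then $f$ is a morphism in $\cB$ and is determined by this restriction.
If the restriction is bijective, so is $f$.
\end{lem}
\begin{proof}
By (P1), primitive elements generate $A$ and $A'$. So $f$ is determined by its restriction, and the
equalities of algebra homomorphisms $\Delta f=(f\otimes f)\Delta$ and $\epsilon f=\epsilon$ hold
because they hold on $\Prim A$. The last claim follows from (P1) and (P2).
\end{proof}

The objects of the comma category $\cB\downarrow B$ are the morphisms $\pi\colon A\to B$. The
product $A\times_BA'$ of two of them is the largest subcoalgebra of $A\otimes A'$ on which
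$\pi\otimes\epsilon=\epsilon\otimes\pi'$. Indeed, this subcoalgebra is a subalgebra by maximality,
and two morphisms $f,f'$ over $B$ with the same domain combine into $(f\otimes f')\Delta$. Note that
\begin{equation}\label{eq:fibre}
\Prim(A\times_BA')=\{p\otimes1+1\otimes p'\mid p\in\Prim A,\ p'\in\Prim A',\ \pi(p)=\pi'(p')\}.
\end{equation}

A \emph{$B$-module} is an abelian group $(A\stackrel{\pi}{\to}B,\bp,\bmi,0)$ in $\cB\downarrow B$,
with addition $\bp\colon A\times_BA\to A$, opposite $\bmi\colon A\to A$ and zero $0\colon B\to A$.
Morphisms of $B$-modules are the morphisms over $B$ that preserve these maps. Since $\pi0=\Id$, we
regard $B$ as a sub-bialgebra of $A$. The axiom for the zero then reads
\begin{equation}\label{eq:zero}
\bp\Bigl(\sum u\1\otimes\pi(u\2)\Bigr)=u=\bp\Bigl(\sum\pi(u\1)\otimes u\2\Bigr)\qquad(u\in A).
\end{equation}

\subsection{Relative modules for formal Moufang loops}
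For an algebra $A$ that contains $B$ as a subalgebra, consider the identities
\begin{equation}\label{eq:Moufang}
\begin{aligned}
\sum b\1(u(b\2v))&=\sum((b\1u)b\2)v,\\
\sum((vb\1)u)b\2&=\sum v(b\1(ub\2))
\end{aligned}
\qquad(b\in B,\ u,v\in A).
\end{equation}
A formal loop $F$ with bialgebra $B$ is \emph{Moufang} if they hold for $A=B$. We fix such $F$ and
$B$ for the rest of the paper. The \emph{Malcev algebra of $F$} is $\m:=\Prim B$ with the product
$[a,b]=ab-ba$.

\begin{definition}[\cite{MaP}]
A \emph{relative module} of $F$ is a $B$-module $A$ that satisfies \eqref{eq:Moufang}.
\end{definition}

Write $(u,v,w)=(uv)w-u(vw)$, and let $L_a$ and $R_a$ be the left and right multiplications by $a$.
The \emph{generalized alternative nucleus} $\Nalt(A)$ consists of those $a\in A$ with
$(a,u,v)=-(u,a,v)=(u,v,a)$ for all $u,v\in A$, that is,
\begin{equation}\label{eq:Nalt}
a(uv)=(au+ua)v-u(av),\qquad(uv)a=-(ua)v+u(av+va).
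\end{equation}
The next lemma is stated for $B$-modules in \cite[Proposition 4.8]{MaP}, after \cite[Theorem 14]{P}.

\begin{lem}\label{lem:Moufang}
An algebra $A\supseteq B$ satisfies \eqref{eq:Moufang} if and only if $\m\subseteq\Nalt(A)$.
\end{lem}
\begin{proof}
For $b=a\in\m$ the identities \eqref{eq:Moufang} are just \eqref{eq:Nalt}. Conversely, let
$a\in\m\subseteq\Nalt(A)$, $L=L_a$ and $R=R_a$. These operators commute, because
$(a,u,a)=-(u,a,a)=(u,a,a)$, and $L1=R1$. Thus
$g(t):=\sum_n a^nt^n/n!=e^{tL}1=e^{tR}1$ in $A[[t]]$. Exponentiating the first identity in
\eqref{eq:Nalt} gives $e^{tL}(uv)=(e^{t(L+R)}u)(e^{-tL}v)$, or
\[
e^{tL}\bigl(u\,(e^{tL}v)\bigr)=(e^{tR}e^{tL}u)\,v.
\]
For $u=1$ this says $e^{2tL}v=g(2t)v$. Using the opposite algebra as well, we get
\begin{equation}\label{eq:exp}
L_g=e^{tL},\qquad R_g=e^{tR}\qquad(g=g(t)).
\end{equation}
So the previous display is $g(u(gv))=((gu)g)v$. Since
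$\Delta(a^n)=\sum_i\binom ni a^i\otimes a^{n-i}$, the coefficient of $t^n/n!$ is the first identity
in \eqref{eq:Moufang} for $b=a^n$. The opposite algebra gives the second, and (P1) finishes the proof.
\end{proof}

\section{Modules for Malcev algebras}\label{sec:Malcev}

\subsection{Relative modules for Malcev algebras}
For $a,b,c\in\m$ put
\[
\{a,b,c\}:=[[a,b],c]+[[a,c],b]+[a,[b,c]]=[[a,b],c]-[[b,c],a]-[[c,a],b].
\]

\begin{definition}[\cite{MaP}]
A \emph{relative module} of $\m$ is a vector space $V$ with a linear map
$l\colon\m\to\operatorname{End}(V)$ such that $[[l_a,l_b]+l_{[a,b]},l_c]=l_{\{a,b,c\}}$.
The Lie algebra $\h=\Lie(\m)_+$ has generators $\ad_a$, linear in $a\in\m$, and relations
\begin{equation}\label{eq:h}
[d_{a,b},\ad_c]=\ad_{\{a,b,c\}},\qquad\text{where } d_{a,b}:=[\ad_a,\ad_b]+\ad_{[a,b]}.
\end{equation}
\end{definition}

Thus relative modules of $\m$ and $\h$-modules are the same by definition.

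\subsection{The Lie algebra $\Lie(\m)$}
The Lie algebra $\g=\Lie(\m)$ of \cite{PS} has generators $\lambda_a,\rho_a$, linear in $a\in\m$.
With $\ad_a:=\lambda_a-\rho_a$ and $T_a:=\lambda_a+\rho_a$, its defining relations can be written as
\begin{equation}\label{eq:g}
[\lambda_a+2\rho_a,\lambda_b]=\lambda_{[a,b]},\quad
[2\lambda_a+\rho_a,\rho_b]=-\rho_{[a,b]},\quad
[\ad_a,T_b]=T_{[a,b]}.
\end{equation}
The substitutions
\[
\zeta\colon\lambda_a\mapsto T_a,\ \rho_a\mapsto-\rho_a,\qquad
\eta\colon\lambda_a\mapsto-\lambda_a,\ \rho_a\mapsto T_a
\]
permute these relations up to sign, so they define automorphisms of $\g$ with $\zeta^2=\eta^2=\Id$.

For a $\g$-module $X$, let $X^\zeta$ be the same space with $\xi\in\g$ acting as $\zeta(\xi)$, and
likewise for $\eta$. By a \emph{$\g$-algebra} we mean an algebra and $\g$-module $A$ whose product
$A^\zeta\otimes A^\eta\to A$ is $\g$-linear:
\begin{equation}\label{eq:twisted}
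\xi(uv)=(\zeta(\xi)u)v+u(\eta(\xi)v)\qquad(\xi\in\g,\ u,v\in A).
\end{equation}
The trivial module $\field$ is a $\g$-algebra, and so is the tensor product of two $\g$-algebras.
The main example comes from \cite{MPP,PS}.

\begin{lem}\label{lem:action}
An algebra $A\supseteq B$ with $\m\subseteq\Nalt(A)$ is a $\g$-algebra, with $\lambda_a$ and
$\rho_a$ acting as $L_a$ and $R_a$. In particular, $B$ is a $\g$-algebra.
\end{lem}
\begin{proof}
For $a,b\in\m$ and $u\in A$, the associator $w=(a,b,u)$ changes sign under every transposition of
its arguments. Hence $[L_a,R_b]u=[R_a,L_b]u=w$, $[L_a,L_b]u=[a,b]u-2w$ and
$[R_a,R_b]u=-u[a,b]-2w$, which gives \eqref{eq:g}. For the generators of $\g$,
\eqref{eq:twisted} is \eqref{eq:Nalt}.
\end{proof}

The following result is \cite[Propositions 5.4 and 5.5]{MaP}. As there, we check the Jacobi
identity on $\h\oplus T_\m$, where $T_\m=\{T_a\mid a\in\m\}$ is a copy of $\m$.

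\begin{prop}\label{prop:g}
The assignment $\ad_a\mapsto\ad_a$ embeds $\h$ in $\g$, and $\g=\h\oplus T_\m$.
\end{prop}
\begin{proof}
Substituting $2\lambda_a=T_a+\ad_a$ and $2\rho_a=T_a-\ad_a$ shows that \eqref{eq:g} is equivalent to
\begin{equation}\label{eq:g2}
[\ad_a,T_b]=T_{[a,b]},\qquad3[T_a,T_b]=\omega(a,b):=[\ad_a,\ad_b]+2\,\ad_{[a,b]}.
\end{equation}
So in $\g$ we have $[d_{a,b},T_c]=T_{\{a,b,c\}}$ and, since $2\zeta(\ad_a)=3T_a-\ad_a$,
\[
\zeta(d_{a,b})=\tfrac14\bigl(3\omega(a,b)-6T_{[a,b]}+[\ad_a,\ad_b]\bigr)
+\tfrac12\bigl(3T_{[a,b]}-\ad_{[a,b]}\bigr)=d_{a,b}.
\]
As $\ad_c=2\zeta(T_c)-T_c$, these two equalities give \eqref{eq:h} in $\g$. We obtain a homomorphism
$\h\to\g$, and the resulting linear map $j\colon\h\oplus T_\m\to\g$ is onto by \eqref{eq:g2}.

Through $\g$, the algebra $\h$ acts on $B$. It preserves $\m$, where $\ad_a$ acts as $[a,\cdot\,]$.
Extend the bracket of $\h$ skew-symmetrically to $\h\oplus T_\m$ by $[\xi,T_a]=T_{\xi a}$ and
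$3[T_a,T_b]=\omega(a,b)$. The Jacobi identity is clear when at most one argument lies in $T_\m$.
Put $J=\sum_{\rm cyc}[[a,b],c]$, so that $\sum_{\rm cyc}\{a,b,c\}=-J$. For three arguments in $T_\m$
the identity holds because
\[
\sum_{\rm cyc}\omega(a,b)c=\sum_{\rm cyc}\bigl(\{a,b,c\}+[[a,b],c]\bigr)=0.
\]
For two arguments in $T_\m$ it says that $\omega\colon\m\otimes\m\to\h$ is $\h$-linear. This can be
tested on a generator $\ad_c$, and by \eqref{eq:h}
\[
[\omega(a,b),\ad_c]+\omega([c,a],b)+\omega([b,c],a)=\sum_{\rm cyc}[\ad_{[a,b]},\ad_c]+\ad_J=0,
\]
the last equality being the cyclic sum of \eqref{eq:h}. Thus $\h\oplus T_\m$ is a Lie algebra that
satisfies \eqref{eq:g2}. The resulting homomorphism $\g\to\h\oplus T_\m$ is a left inverse of $j$.
\end{proof}

Put $\p:=\zeta(\h)$ and $\q:=\eta(\h)$. These subalgebras are generated, respectively, by the elements
$\lambda_a+2\rho_a=\frac12(3T_a-\ad_a)$ and $2\lambda_a+\rho_a=\frac12(3T_a+\ad_a)$. Hence
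\begin{equation}\label{eq:pq}
\eta|_\p=\Id,\qquad\zeta|_\q=\Id,\qquad\g=\h+\p=\h+\q=\p+\q,
\end{equation}
where the last equality comes from applying $\zeta$ to $\g=\h+\q$.

\section{Formal integration of relative modules}\label{sec:integration}

\subsection{Tensor products of induced modules}
A $\g$-module $X$ is \emph{induced} from a $\p$-submodule $X_0$ if the natural map
$U(\g)\otimes_{U(\p)}X_0\to X$ is bijective. In that case every $\p$-linear map from $X_0$ to a
$\g$-module has a unique $\g$-linear extension to $X$ (Frobenius reciprocity). The next lemma is the
analogue of Mackey's theorem \cite{Mackey} for a single double coset. It holds for any Lie algebra
that is the sum of two subalgebras.

\begin{lem}\label{lem:Mackey}
Let $\g=\p+\q$. If $X$ is induced from a $\p$-submodule $X_0$ and $Y$ is induced from a
$\q$-submodule $Y_0$, then $X\otimes Y$ is induced from the $(\p\cap\q)$-submodule $X_0\otimes Y_0$.
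\end{lem}
\begin{proof}
Filter induced modules by the degree in $U(\g)$, and give $X\otimes Y$ the tensor product filtration.
The natural map $U(\g)\otimes_{U(\p\cap\q)}(X_0\otimes Y_0)\to X\otimes Y$ preserves the filtrations.
By the PBW theorem its associated graded map is the map
\[
\field[\g/(\p\cap\q)]\otimes X_0\otimes Y_0\longrightarrow
\field[\g/\p\oplus\g/\q]\otimes X_0\otimes Y_0
\]
given by the diagonal $\g/(\p\cap\q)\to\g/\p\oplus\g/\q$. The diagonal is bijective because $\g=\p+\q$.
\end{proof}

\subsection{The bialgebra of a module}
Let $V$ be an $\h$-module. Let $\h$ act on $\field[V]$ by derivations and define
\[
I(V):=U(\g)\otimes_{U(\h)}\field[V]\supseteq\field[V].
\]
Since $\h$ annihilates $1\in\field[V]$, for $a\in\m$ we may put $\bar a:=\lambda_a1=\rho_a1$.

\begin{prop}\label{prop:I}
The product of $\field[V]$ extends to a product that makes $I(V)$ a $\g$-algebra with unit $1$.
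Moreover:
\begin{enumerate}
\item $\lambda_a$ and $\rho_a$ act as $L_{\bar a}$ and $R_{\bar a}$, and $\bar a\in\Nalt(I(V))$;
\item every $\h$-linear algebra homomorphism from $\field[V]$ to a $\g$-algebra $A$ extends to a
$\g$-linear algebra homomorphism $I(V)\to A$;
\item $I(V)$ is an irreducible bialgebra, and $(a,v)\mapsto\bar a+v$ is a bijection from
$\m\oplus V$ onto $\Prim I(V)$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $I=I(V)$. The module $I^\zeta$ is induced from its $\p$-submodule $\field[V]$, and $I^\eta$
from its $\q$-submodule $\field[V]$. By \eqref{eq:pq}, any $\xi\in\p\cap\q$ satisfies
$\xi=\eta(\xi)=\zeta(\xi)\in\h$, so it acts on $\field[V]$ as one and the same derivation in $I$,
$I^\zeta$ and $I^\eta$. Hence the product $\field[V]\otimes\field[V]\to I$ is $(\p\cap\q)$-linear.
By Lemma \ref{lem:Mackey} it extends to a $\g$-linear map $I^\zeta\otimes I^\eta\to I$, that is, to a
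product that satisfies \eqref{eq:twisted}.

If $\xi\in\q$, then $\zeta(\xi)=\xi$ and $\eta(\xi)1=0$, so $\xi(u1)=(\xi u)1$. Thus $u\mapsto u1$ is
$\q$-linear and fixes $\field[V]$. It is the identity, since $\g=\q+\h$ gives $I=U(\q)\field[V]$.
The same argument with $\p$ gives $1u=u$.

(1) By \eqref{eq:twisted}, $\lambda_av=\lambda_a(1v)=2\bar av-\lambda_av$ and
$\rho_au=\rho_a(u1)=-\rho_au+2u\bar a$. So $\lambda_av=\bar av$ and $\rho_au=u\bar a$. Now
\eqref{eq:twisted} for $\lambda_a$ and $\rho_a$ is \eqref{eq:Nalt} for $\bar a$.

(2) Let $f\colon I\to A$ be the $\g$-linear extension. The maps $u\otimes v\mapsto f(uv)$ and
$u\otimes v\mapsto f(u)f(v)$ from $I^\zeta\otimes I^\eta$ to $A$ are $\g$-linear and agree on
$\field[V]\otimes\field[V]$. By Lemma \ref{lem:Mackey} they are equal.

(3) By (2), the comultiplication and the counit of $\field[V]$ extend to $\g$-linear algebra
homomorphisms $\Delta\colon I\to I\otimes I$ and $\epsilon\colon I\to\field$. Let $N\subseteq U(\g)$
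be the span of the ordered monomials in a basis of $T_\m$, a subcoalgebra isomorphic to
$\field[T_\m]$. The action $N\otimes\field[V]\to I$ is bijective by Proposition \ref{prop:g} and the
PBW theorem. It preserves $\Delta$ and $\epsilon$ because these maps are $\g$-linear. Hence
$I\cong\field[T_\m\oplus V]$ as a coalgebra, and it remains to note that $T_a1=2\bar a$.
\end{proof}

From now on we write $a$ for $\bar a$, so that $\Prim I(V)=\m\oplus V$.

\subsection{The equivalence of categories}

\begin{thrm}[{\cite[Theorem 5.11]{MaP}}]\label{thm:main}
For a formal Moufang loop $F$ with Malcev algebra $\m$, the following three categories are equivalent:
relative modules of $F$, relative modules of $\m$, and $\Lie(\m)_+$-modules.
\end{thrm}
\begin{proof}
The last two categories coincide, so we compare the first with the third. Lemma \ref{lem:prim} is
used throughout.

\emph{Integration.} By Proposition \ref{prop:I}(2), an $\h$-linear map $f\colon V\to W$ gives a
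morphism $I(f)\colon I(V)\to I(W)$ that is $\Id_\m\oplus f$ on primitive elements. Likewise, the unit
$\field\to B$ extends to a morphism $I(0)\to B$. This is the identity on $\m$, so it identifies $I(0)$
with $B$. The maps $V\to0$ now make $I$ a functor from $\h$-modules to $\cB\downarrow B$ that preserves
the terminal object. It also preserves products, since by \eqref{eq:fibre} the morphism
$I(V\oplus W)\to I(V)\times_BI(W)$ is bijective on primitive elements.

Every $\h$-module is an abelian group in the category of $\h$-modules, and every $\h$-linear map is a
homomorphism of these groups. Hence $I$ is a functor to $B$-modules. Each $I(V)$ is a relative module
by Proposition \ref{prop:I}(1) and Lemma \ref{lem:Moufang}.

\emph{Differentiation.} A relative module $A$ of $F$ is a $\g$-algebra by Lemmas \ref{lem:Moufang}
and \ref{lem:action}. The generator $\ad_a$ acts as $[a,\cdot\,]$, so
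\[
P(A):=\{v\in\Prim A\mid\pi(v)=0\}
\]
is an $\h$-submodule, and $\Prim A=\m\oplus P(A)$. This defines a functor $P$, and $P(I(V))=V$ by
Proposition \ref{prop:I}.

\emph{The isomorphism $I(P(A))\cong A$.} Put $V=P(A)$ and let $K$ be the subalgebra of $A$ generated
by $V$. It is a sub-bialgebra on which $\pi=\epsilon1$, so $K\otimes K\subseteq A\times_BA$.
By \eqref{eq:zero}, $\bp(x\otimes1)=x=\bp(1\otimes x)$ for $x\in K$, and $\bp(\Delta b)=b$ for $b\in B$.
Since $\bp$ is multiplicative, the Eckmann--Hilton argument \cite{EH} gives
\begin{equation}\label{eq:EH}
\bp(x\otimes y)=xy=yx,\qquad(xy)z=\bp(x\otimes yz)=x(yz)\qquad(x,y,z\in K).
\end{equation}
So the inclusion of $V$ extends to an algebra homomorphism $\field[V]\to K\subseteq A$. For $a\in\m$
we have
\[
[\Delta a,x\otimes y]=[a,x]\otimes y+x\otimes[a,y].
\]
If $x$, $y$, $[a,x]$ and $[a,y]$ lie in $K$, applying $\bp$ yields $[a,xy]=[a,x]y+x[a,y]\in K$.
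As $[a,V]\subseteq V$, it follows that $[a,\cdot\,]$ is a derivation of $K$. Thus $\field[V]\to A$ is
$\h$-linear, and by Proposition \ref{prop:I}(2) it extends to a $\g$-linear algebra homomorphism
$\varphi\colon I(V)\to A$.

On primitive elements $\varphi$ is the identity of $\m\oplus V$. Hence it is an isomorphism in $\cB$,
it commutes with $\pi$ and $0$, and it is natural in $A$. By \eqref{eq:fibre} and \eqref{eq:zero}, the
additions of $A$ and of $I(V)$ are both given on primitive elements by
\[
\Delta a+v\otimes1+1\otimes w\longmapsto a+v+w\qquad(a\in\m,\ v,w\in V).
\]
So $\varphi$ preserves $\bp$, and therefore also $\bmi$.
\end{proof}

\section{The product formula revisited}\label{sec:formula}

We end by showing that $I(V)$ is the bialgebra written down in \cite{MaP}. Every Malcev algebra $\m$
is the space of primitive elements of an irreducible bialgebra $U(\m)$ with
$\m\subseteq\Nalt(U(\m))$ \cite{PS}, and $U(\m)$ is Moufang \cite{P}. So what follows applies to any
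Malcev algebra, with $B=U(\m)$.

Let $\xi\in\g$ act on $U(\g)$ either by $\phi\mapsto\zeta(\xi)\phi-\phi\,\eta\zeta(\xi)$ or by
$\phi\mapsto\eta(\xi)\phi-\phi\,\zeta\eta(\xi)$. These are infinitesimal forms of the twisted
conjugations used in \cite[Section 2]{BMP}. In both cases $\h$ annihilates $1$, by \eqref{eq:pq}.
Since $B=I(0)$, we get two $\g$-linear maps $B\to U(\g)$ with $1\mapsto1$, written
$b\mapsto\lambda_b$ and $b\mapsto\rho_b$ respectively. For $\xi=\rho_a$ their linearity says that
\[
\lambda_{ba}=\lambda_b\lambda_a+[\lambda_b,\rho_a],\qquad
\rho_{ba}=\rho_a\rho_b+[\lambda_a,\rho_b]\qquad(a\in\m,\ b\in B).
\]
So the notation is consistent on $\m$, and these are the elements defined recursively in \cite{MaP}.
As $2[\lambda_a,\rho_a]=[\ad_a,T_a]=0$, we have $\lambda_{a^n}=\lambda_a^n$ and $\rho_{a^n}=\rho_a^n$.
By (P1) and \eqref{eq:exp}, both maps are therefore coalgebra morphisms, and $\lambda_b,\rho_b$ act on
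$I(V)$ as $L_b,R_b$. With $S$ the antipode of $U(\g)$, put
\[
r(b,b'):=\sum S(\rho_{b\1b'\1})\rho_{b'\2}\rho_{b\2},\qquad
s(b,b'):=\sum S(\rho_{b\1b'\1})\lambda_{b\2}\rho_{b'\2}.
\]

\begin{thrm}[{cf.\ \cite[Theorems 4.13 and 5.10]{MaP}}]
The elements $r(b,b')$ and $s(b,b')$ lie in $U(\h)$. For every $\h$-module $V$, the map
$x\otimes b\mapsto xb$ is a coalgebra isomorphism $\field[V]\otimes B\to I(V)$, and
\begin{equation}\label{eq:formula}
(xb)(x'b')=\sum\Bigl(\bigl(r(b\1,b'\1)x\bigr)\bigl(s(b\2,b'\2)x'\bigr)\Bigr)(b\3b'\3).
\end{equation}
In particular, this formula makes $\field[V]\otimes B$ an irreducible bialgebra with
$1\otimes\m$ in its generalized alternative nucleus.
\end{thrm}
\begin{proof}
The maps $r,s\colon B\otimes B\to U(\g)$ are coalgebra morphisms, so the sum $C$ of their images is a
subcoalgebra. In $B$ we have $\rho_{b'}\rho_b1=\lambda_b\rho_{b'}1=\rho_{bb'}1$, whence
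$\phi1=\epsilon(\phi)1$ for $\phi\in C$. Identify the coalgebra $U(\g)$ with $N\otimes U(\h)$, where
$N$ is as in the proof of Proposition \ref{prop:I}, and let $p_1=\Id\otimes\epsilon$ and
$p_2=\epsilon\otimes\Id$. Since $\phi1=p_1(\phi)1$ and evaluation at $1$ is injective on $N$, we get
$p_1=\epsilon1$ on $C$. So $\phi=\sum p_1(\phi\1)p_2(\phi\2)=p_2(\phi)\in U(\h)$ for $\phi\in C$.

The formula now follows from the usual computation for loop modules \cite{Smith,MaP}. By
\eqref{eq:zero} and \eqref{eq:EH}, $\bp(\sum xb\1\otimes yb\2)=(xy)b$ for $x,y\in\field[V]$. Hence
\begin{align*}
(xb)(x'b')&=\bp\Bigl(\sum xb\1\otimes b\2\Bigr)\,\bp\Bigl(\sum b'\1\otimes x'b'\2\Bigr)\\
&=\bp\Bigl(\sum(xb\1)b'\1\otimes b\2(x'b'\2)\Bigr)\\
&=\bp\Bigl(\sum\bigl(r(b\1,b'\1)x\bigr)(b\3b'\3)\otimes\bigl(s(b\2,b'\2)x'\bigr)(b\4b'\4)\Bigr),
\end{align*}
which is \eqref{eq:formula}. Finally, $x\otimes b\mapsto xb$ is a coalgebra morphism that is bijective
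on primitive elements. It is injective by (P2). Its image is a subalgebra by \eqref{eq:formula}, so it
is onto by (P1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beck} J. M. Beck, \emph{Triples, algebras and cohomology},
Repr. Theory Appl. Categ. \textbf{2} (2003), 1--59.

\bibitem{BMP} G. Benkart, S. Madariaga and J. M. P\'erez-Izquierdo, \emph{Hopf algebras with triality},
Trans. Amer. Math. Soc. \textbf{365} (2013), 1001--1023; arXiv:1106.4302.

\bibitem{EH} B. Eckmann and P. J. Hilton, \emph{Group-like structures in general categories I},
Math. Ann. \textbf{145} (1962), 227--255.

\bibitem{Mackey} G. W. Mackey, \emph{On induced representations of groups},
Amer. J. Math. \textbf{73} (1951), 576--592.

\bibitem{MaP} S. Madariaga and J. M. P\'erez-Izquierdo, \emph{Linear representations of formal loops},
Linear Multilinear Algebra \textbf{65} (2017), 79--112. Results are numbered as in arXiv:1503.07013.

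\bibitem{MPP} P. J. Morandi, J. M. P\'erez-Izquierdo and S. Pumpl\"un,
\emph{On the tensor product of composition algebras}, J. Algebra \textbf{243} (2001), 41--68.

\bibitem{MoP} J. Mostovoy and J. M. P\'erez-Izquierdo,
\emph{Formal multiplications, bialgebras of distributions and non-associative Lie theory},
Transform. Groups \textbf{15} (2010), 625--653; arXiv:0905.3604.

\bibitem{P} J. M. P\'erez-Izquierdo, \emph{Algebras, hyperalgebras, nonassociative bialgebras and loops},
Adv. Math. \textbf{208} (2007), 834--876.

\bibitem{PS} J. M. P\'erez-Izquierdo and I. P. Shestakov, \emph{An envelope for Malcev algebras},
J. Algebra \textbf{272} (2004), 379--393.

\bibitem{SU} I. P. Shestakov and U. U. Umirbaev,
\emph{Free Akivis algebras, primitive elements, and hyperalgebras},
J. Algebra \textbf{250} (2002), 533--548.

\bibitem{Smith} J. D. H. Smith, \emph{An introduction to quasigroups and their representations},
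Chapman \& Hall/CRC, Boca Raton, 2007.

\bibitem{Sweedler} M. E. Sweedler, \emph{Hopf algebras}, W. A. Benjamin, New York, 1969.

\end{thebibliography}

\end{document}
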